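\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill\rule{7pt}{7pt}\smallskip}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TB}{\operatorname{Tr}^{\rm Br}}
\newcommand{\Sw}{\overline{\rm Sw}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Fl}{{\mathbb F}_\ell}
\newcommand{\Fb}{\overline{\mathbb F}_\ell}

\begin{document}
\title{A short proof of the conductor formula\\
for varieties over a local field}
\author{Claude}
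\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kato and Saito that the total Swan class of a constructible sheaf over a local field of mixed characteristic commutes with direct images with compact support. We write the class as an integral of 0-cycle classes over the wild inertia group and prove the formula for each integrand. Ordinary intersection theory suffices for this, and the only trace formula needed is the classical one for an automorphism of a curve.
\end{abstract}

\section*{Introduction}

\subsection*{0.1. The goal of this paper}

Throughout, $K$ is a field of characteristic $0$, complete for a discrete valuation, whose residue field $F$ is perfect of characteristic $p>0$. We write $S=\Spec\cO_K$, and $\ell\ne p$ is a prime. A {\em variety} is a separated $K$-scheme of finite type. Unless otherwise stated, a {\em sheaf} is a constructible $\Fb$-sheaf.

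Kato and Saito \cite{KS} attach to a sheaf $\cF$ on a variety $U$ its total Swan class $\Sw_U\cF$. Their main theorem says that this class commutes with $Rf_!$. Our aim is to prove that theorem in its full generality, together with the excision formula on which the construction of $\Sw_U\cF$ depends. We take the definition from \cite{KS} and use none of the lemmas there. The integrality results of \cite[Section 8]{KS} are not treated.

\subsection*{0.2. The conductor formula}

By a {\em compactification} of a variety $U$ we mean a proper $S$-scheme $X$ in which $U$ is the complement of an effective Cartier divisor. These exist by Nagata's theorem, and blowing up shows that they are cofinal among proper $S$-schemes containing $U$ as an open subscheme. All Chow groups have rational coefficients. We put
$$CH_0(\partial U)=\varprojlim_X CH_0(X_F).$$
This group maps to $F_0G(\partial_FU)_\QQ=\varprojlim_X(F_0G(X_F)\otimes\QQ)$, where $F_\bullet G$ is the Grothendieck group of coherent sheaves filtered by dimension of support. A morphism $f$ of varieties induces maps $f_!$ on both groups, by push-forward along morphisms of compactifications.

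\medskip\noindent
{\bf Theorem 1} (Kato--Saito; Theorem \ref{thmSw}).
{\em For every morphism $f\colon U'\to U$ of varieties and every constructible $\Fb$-sheaf or $\overline\QQ_\ell$-sheaf $\cF$ on $U'$, the equality
$$\Sw_URf_!\cF=f_!\Sw_{U'}\cF$$
holds in $F_0G(\partial_FU)_\QQ\otimes\QQ(\zeta_{p^\infty})$.}

\subsection*{0.3. One element of wild inertia at a time}

Let $I^w\subset{\rm Gal}(\bar K/K)$ be the wild inertia group. For each $\tau\in I^w$ we define a {\em trace class} $c^\tau_U(\cF)\in CH_0(\partial U)\otimes\QQ(\zeta_{p^\infty})$. For $U=\Spec K$, its degree is the Brauer trace of $\tau$.

\medskip\noindent
{\bf Theorem 2} (Theorem \ref{thmc}).
{\em For every $\tau\in I^w$, every morphism $f\colon U'\to U$ of varieties and every sheaf $\cF$ on $U'$, we have $c^\tau_U(Rf_!\cF)=f_!c^\tau_{U'}(\cF)$.}
\medskip

Theorem 1 follows because $\Sw_U\cF=\int c_U^\tau(\cF)\,d\omega(\tau)$ for an explicit distribution $\omega$ on $I^w$ depending only on $K$.

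\subsection*{0.4. Relation with earlier work}

The use of 0-cycles to measure ramification goes back to Bloch \cite{Bl}. His formula for constant coefficients is proved in \cite{KS1} under a normal crossings hypothesis, and in general in the preprint \cite{BP}. Sheaves on arithmetic surfaces are studied in \cite{Ab}, and the equal characteristic case in \cite{Ts}. The only earlier proof of Theorem 1 known to us is that of \cite{KS}.

Several ideas below come from \cite{KS} and its geometric predecessor \cite{KS2}. These are the log products of alterations, the ${\mathbf G}_m$-argument of Section \ref{ssbd}, the splitting of a graph into a strict transform and a boundary term, and the reduction to the fibers of a stable curve. Expressing a localized product on a semi-stable scheme through the Swan character and the closed fiber is an idea of \cite[Section 6]{KS1}. Brauer traces of wild elements were used by Deligne \cite{Il} and, together with fibrations into nodal curves, by Vidal \cite{Vi}.

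The proof is shorter than that of \cite{KS} for three reasons.
\begin{itemize}
\item[(i)] We fix $\tau$ from the start. Localized intersection theory then appears only once, to translate the definition of $\Sw$. The theory of tame coverings in \cite[Section 2]{KS} is replaced by a single Kummer unit.
\item[(ii)] We allow models of any dimension, weighted by a cycle. One covariance statement then gives both the independence of choices and excision in any codimension. This replaces the Tor computations and the divisor, projective bundle and blow-up formulas of \cite[Sections 3.1, 6.1, 6.2]{KS}.
\item[(iii)] We blow up the singular locus of a stable curve once and do not resolve further. The graph of an automorphism then stays a section, and its intersection with the log diagonal is a count on a nodal curve. This replaces log \'etale cohomology, the log Lefschetz trace formula and the study of log cospecialization in \cite[Section 1]{KS}.
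\end{itemize}

\subsection*{0.5. Organization of this paper}

Section 1 sets up the intersection with the log diagonal. In Section 2 we define Lefschetz classes and prove excision. Section 3 computes the Lefschetz class of a relative curve. Theorem 2 is proved in Section 4 and Theorem 1 in Section 5.

We use the formal rules of \cite[Chapters 6 and 20]{Fu} without comment. Refined Gysin maps are functorial, and they commute with each other, flat pull-back, proper push-forward, Chern classes and specialization. A morphism $b$ between smooth separated schemes over a base has a refined pull-back $b^!$, which respects flat pull-backs from the base.

\section{Intersection with the log diagonal}

The letter $L$ denotes a finite Galois extension of $K$ in $\bar K$. We write $T=\Spec\cO_L$, with closed point $t$ and uniformizer $\varpi$. Until the end of Section 4, an element $\tau\in I^w$ is fixed.

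\subsection{Specialization and sections}

For a separated $T$-scheme $P$ of finite type, let
$$\spe\colon CH_m(P_K)\to CH_m(P_F)=CH_m(P_t)$$
be the specialization map over $S$ \cite[20.3]{Fu}. It sends the class of a subvariety $Y$ to $[\bar Y\otimes_{\cO_K}F]$, where $\bar Y$ is the closure.

Suppose given a $T$-morphism $P\to Z$ to a proper $T$-scheme, and a section $\delta\colon Z_t\to P_t$ along which $P\to Z$ is smooth of relative dimension $m$. We put
$$\lambda=\delta^!\circ\spe\colon CH_m(P_K)\to CH_0(Z_t).$$
This map factors through restriction to any open neighborhood of $\delta(Z_t)$.

\begin{lm}\label{lmfor}
{\rm 1.} Let $(P,\delta)$ and $(P',\delta')$ be as above and smooth over $Z$. If $b\colon P'\to P$ is a $Z$-morphism with $b\delta'=\delta$, then $\lambda'\circ b^!=\lambda$.

{\rm 2.} Let $L\subset L'$, let $Z'$ be proper over $T'$, and let $\phi\colon Z'\to Z$ be a $T$-morphism. Define $\lambda''$ using $Z'\times_ZP$ and the induced section, and let $a\colon Z'\times_ZP\to P$ be the projection. Then $\phi_*\circ\lambda''=\lambda\circ a_*$.
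\end{lm}

\pf 1. We have $\delta'^!\spe b^!=\delta'^!b^!\spe=\delta^!\spe$.

2. Both $\spe$ and $\delta^!$ commute with proper push-forward. \qed

\subsection{Log products and semi-stable pairs}

Let $Z$ be a separated $S$-scheme with a finite family $(D_i)$ of effective Cartier divisors, called its {\em members}. The log product $(Z\times_SZ)^\sim$ is the scheme over $Z\times_SZ$ that classifies isomorphisms $p_1^*\cO(-D_i)\simeq p_2^*\cO(-D_i)$ compatible with the maps to $\cO$. Locally, for equations $t_i$ of $D_i$, one adjoins units $u_i$ with $p_2^*t_i=u_i\,p_1^*t_i$. The log diagonal is the closed immersion of $Z$ given by $u_i=1$. Both are functorial for morphisms that pull each member back to a sum of members, repetitions allowed.

\begin{df}
{\rm 1.} A {\em pair} of dimension $m$ over $T$ is a proper flat $T$-scheme $Z$ with members $(D_i)$ such that $Z_t$ is a sum of members and the {\em interior} $W=Z\setminus\bigcup D_i$ is smooth of pure dimension $m$ over $L$. A morphism of pairs is a morphism over $T'\to T$, for $L\subset L'$, that pulls members back to sums of members.

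{\rm 2.} A pair is {\em semi-stable} if it is covered by open subschemes \'etale over
$$\Spec\cO_L[t_0,\dots,t_m]/(t_0\cdots t_r-\varpi)$$
on which the non-empty members are $\{t_0=0\},\dots,\{t_s=0\}$, for some $r\le s\le m$.
\end{df}

If $Z'$ is semi-stable with irreducible members, any morphism $Z'\to Z$ over $T'\to T$ sending $W'$ into $W$ is a morphism of pairs. We use de Jong's theorem in the following form.

\begin{lm}\label{lmdJ}
Let $Y$ be an integral proper flat $T$-scheme and $Y^\circ\subset Y_K$ a dense open subscheme. For every sufficiently large $L'$, there are an integral semi-stable pair $Z$ over $T'$ with irreducible members and a generically finite surjective $T$-morphism $Z\to Y$ such that $W$ is the inverse image of $Y^\circ$.
\end{lm}

\pf By \cite[Theorem 6.5]{dJ}, such a pair, with geometrically irreducible generic fiber, exists over some finite extension. After any further finite extension, strict semi-stability is restored by a modification of the closed fiber; see \cite{Ha} or \cite[Lemma 1.11]{Sa}. This modification is toric in $t_0,\dots,t_r$ and the new uniformizer, so $t_{r+1},\dots,t_m$ remain coordinates. \qed

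For a pair $Z$, let $W\times_\tau W\subset W\times_KW$ be the open and closed part where $p_1^*x=p_2^*\tau(x)$ for all $x\in L$. Let $P=P_Z$ be its schematic closure in $\widetilde P=(Z\times_SZ)^\sim$, regarded as a $Z$-scheme by $p_1$. We call $Z$ {\em good} if the log diagonal restricts to a section $\delta\colon Z_t\to P_t$ along which $P\to Z$ is smooth. A good pair has a map
$$\lambda_Z\colon CH_m(P_K)\to CH_0(Z_t).$$

Let $\widetilde T=(T\times_ST)^\sim$ be formed with the member $t$, and let $u=p_2^*\varpi/p_1^*\varpi$ be its canonical unit. For $\rho\in{\rm Gal}(L/K)$, the closure $T_\rho\subset\widetilde T$ of $\Spec L\times_\rho\Spec L$ is a section of $p_1$, on which $u=\rho^{-1}(\varpi)/\varpi$. It meets the log diagonal $T_1$ if and only if $\rho$ lies in the wild inertia group $I^w_L$ of $L/K$.

\begin{lm}\label{lmss}
For a semi-stable pair, the map $\widetilde P\to Z\times_T\widetilde T$ is smooth. Consequently $P=\widetilde P\times_{\widetilde T}T_\tau$ is smooth over $Z$, and $Z$ is good.
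\end{lm}

\pf The two projections of a point of $\widetilde P$ lie on the same members. Take a chart at the second. At the first, choose equations of the members $D_0,\dots,D_s$ such that the first $r+1$ have product $\varpi$. Then $\widetilde P$ is locally \'etale over the scheme obtained from $Z\times_ST$ by adjoining $u_0^{\pm1},\dots,u_s^{\pm1},t_{s+1},\dots,t_m$ with the single relation
$$p_2^*\varpi=u_0\cdots u_r\cdot p_1^*\varpi .$$
As $u=u_0\cdots u_r$, the first assertion follows. Hence $\widetilde P\times_{\widetilde T}T_\tau$ is smooth over $Z$, and so is the schematic closure of its part over $W$. It contains the log diagonal of $Z_t$ because $T_\tau$ and $T_1$ have the same closed point. \qed

A morphism $\phi\colon Z'\to Z$ of good pairs induces
\begin{equation}\label{eqab}
P'\xrightarrow{\ b\ }Z'\times_ZP\xrightarrow{\ a\ }P.
\end{equation}
Lemma \ref{lmfor} gives
\begin{equation}\label{eqcov}
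\phi_*\lambda_{Z'}(b^!\beta)=\lambda_Z(a_*\beta)
\qquad\text{for }\beta\in CH_m((Z'\times_ZP)_K).
\end{equation}
To form $b^!$, we first shrink $P$ and $P'$ to open subschemes that are smooth over $Z$ and $Z'$ and contain the diagonals and the products of the interiors. Formula (\ref{eqcov}) is a form of the familiar rule $\Tr(\alpha\beta)=\Tr(\beta\alpha)$ for correspondences.

\subsection{Independence of the boundary}\label{ssbd}

Let $X$ be a compactification of $U$, with the boundary divisor $B$ as its only member. Let $Z$ be a good pair and $\bar h\colon Z\to X$ an $S$-morphism such that $\bar h^*B$ is a sum $\sum n_iD_i$ of members. Let $A\subset P_K$ be the inverse image of the log diagonal of $(X\times_SX)^\sim$. Its open part $A_U$ over $U$ is the locus where $\bar hp_1$ and $\bar hp_2$ agree and take values in $U$.

\begin{pr}\label{prbd}
The map $\lambda_Z\colon CH_m(A)\to CH_0(Z_t)$ factors through the restriction $CH_m(A)\to CH_m(A_U)$.
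\end{pr}

\pf We must show that $\lambda_Z[Y]=0$ for every $m$-dimensional subvariety $Y\subset A$ lying over $B$.

Suppose first that $Z$ is semi-stable. Then $Y\subset E_i=p_1^{-1}(D_i)$ for a member $D_i$ flat over $T$ with $n_i>0$. Scaling $u_i$ defines an action of ${\mathbf G}_m$ on $E_i$, since $u$ does not involve $u_i$. Acting on the diagonal gives a morphism
$$\iota\colon{\mathbf G}_m\times D_{i,t}\to E_{i,t}$$
of smooth $D_{i,t}$-schemes. Thus $\lambda_Z[Y]$ is the intersection of $\iota^!\spe[Y]$ with the principal divisor $\{1\}\times D_{i,t}$.

The unit attached to $B$ pulls back under $\iota$ to the $n_i$-th power of the coordinate of ${\mathbf G}_m$. Hence $\iota^!\spe[Y]$ is supported on $\mu_{n_i}\times D_{i,t}$. Every subvariety of this scheme is contained in $\{1\}\times D_{i,t}$ or disjoint from it. In both cases its intersection with that principal divisor is zero.

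In general, choose a surjective morphism $Z'\to Z$ from a semi-stable pair by Lemma \ref{lmdJ}. The map $a$ in (\ref{eqab}) is proper and surjective, so $[Y]=a_*\beta$ for a cycle $\beta$ on $a^{-1}(Y)$. The class $b^!\beta$ is supported on the part of $A'$ over $B$. Now apply (\ref{eqcov}) and the first case. \qed

We also write $\lambda_Z$ for the induced map on $CH_m(A_U)$. It can be computed by taking closures of cycles. By extending classes over the boundary, we see that (\ref{eqcov}) holds for $\beta\in CH_m(a^{-1}(A_U))$ as well.

\section{Lefschetz classes}

We attach a 0-cycle class to an automorphism of a smooth variety and prove that it is additive.

\subsection{Definition and elementary properties}

A {\em triple} $(V/U,\sigma)$ consists of a proper morphism $V\to U$ of varieties, with $V$ smooth of pure dimension $d$, and a $U$-automorphism $\sigma$ of $V$. Its graph $\Gamma_\sigma=(1,\sigma)\colon V\to V\times_KV$ is a regular immersion.

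Fix a compactification $X$ of $U$. A {\em model} of $V$ is a good pair $Z$, of any dimension $m$, with a morphism $\bar h\colon Z\to X$ as in Section \ref{ssbd} such that $W=\bar h^{-1}(U)$, and with a $U$-morphism $h\colon W\to V$. For $\gamma\in CH_d(W)$, we use $p_1\colon W\times_\tau W\to W$ and $h\times h$ to define
$$\langle\gamma\rangle=\Gamma_\sigma^!\,p_1^*\gamma\in CH_m\bigl((h\times h)^{-1}(\Gamma_\sigma)\bigr).$$
The support lies in $A_U$, so $\lambda_Z\langle\gamma\rangle$ is defined. We say that $\gamma$ has {\em degree} $n$ if its image under the proper map $W\to V_L$ is $\frac n{[L:K]}[V_L]$.

A {\em semi-stable alteration of degree} $n>0$ is a semi-stable model with irreducible members such that every component of $W$ is dominant and generically finite over a component of $V$, and $[W]$ has degree $n$. Such models exist over every sufficiently large $L$. To see this, extend scalars until the components of $V$ are geometrically connected, compactify them over $X$, and apply Lemma \ref{lmdJ}. This gives a model $Z_0$ over some $L_0$, which may be taken arbitrarily large, for which
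\begin{equation}\label{eqZ0}
CH_d(W_0)\to CH_d(V_{L_0})\quad\text{is bijective}.
\end{equation}
Then repeat components until the degree over $V_{L_0}$ is constant.

\begin{pr}\label{prdef}
There is a unique class $\Lambda(V/U,\sigma)\in CH_0(\partial U)$ whose components satisfy
$$\bar h_*\lambda_Z\langle\gamma\rangle=n\cdot\Lambda(V/U,\sigma)_X$$
for every $X$, every model $Z$ and every $\gamma\in CH_d(W)$ of degree $n$.
\end{pr}

\pf Let $\phi\colon Z'\to Z$ be a morphism of pairs between models, compatible with the maps to $V$ and $X$, and let $\gamma'\in CH_d(W')$. On $W'\times_W(W\times_\tau W)$, put $\beta=\Gamma_\sigma^!p_1^*\gamma'$. Then $b^!\beta=\langle\gamma'\rangle$ and $a_*\beta=\langle\phi_*\gamma'\rangle$. So (\ref{eqcov}) gives
\begin{equation}\label{eqnat}
\phi_*\lambda_{Z'}\langle\gamma'\rangle=\lambda_Z\langle\phi_*\gamma'\rangle.
\end{equation}

Take $Z_0$ as in (\ref{eqZ0}), and let $\gamma_0\in CH_d(W_0)$ be the unique class of degree $1$. Put $\Lambda_X=\bar h_{0*}\lambda_{Z_0}\langle\gamma_0\rangle$.

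Given $Z$ and $\gamma$, let $L_1=LL_0$. The class $\gamma_{L_1}/[L_1:L]$ on $W\otimes_LL_1$ has degree $n$ and pushes forward to $\gamma$. It lifts to a $d$-cycle on
$$(W\otimes_LL_1)\times_{V_{L_1}}(W_0\otimes_{L_0}L_1),$$
because the first projection is proper and surjective. Apply Lemma \ref{lmdJ} to the closures of its components in $Z_{T_1}\times_{X_{T_1}}Z_{0,T_1}$. We obtain a model $Z'$ with morphisms $\phi$ to $Z$ and $\phi_0$ to $Z_0$, and a class $\gamma'$ such that $\phi_*\gamma'=\gamma$ and $\phi_{0*}\gamma'$ has degree $n$. Then $\phi_{0*}\gamma'=n\gamma_0$, and two applications of (\ref{eqnat}) give the required equality.

If $X'\to X$ is a morphism of compactifications of $U$, a semi-stable alteration over $X'$ is also one over $X$. Hence the classes $\Lambda_X$ are compatible. \qed

We call $\Lambda(V/U,\sigma)$ the {\em Lefschetz class}, and write $\Lambda_\tau$ when $\tau$ varies. By transport of structure, it depends only on the conjugacy class of $\sigma$ in ${\rm Aut}_U(V)$.

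\begin{lm}\label{lmel}
{\rm 1.} If $f\colon U\to U'$ is a morphism such that $V\to U'$ is proper, then $f_!\Lambda(V/U,\sigma)=\Lambda(V/U',\sigma)$.

{\rm 2.} We have $\Lambda(V/U,\sigma)=\sum\Lambda(V_i/U,\sigma)$, where $V_i$ runs through the $\sigma$-stable connected components of $V$.

{\rm 3.} Let $V\to\bar V$ be a $U$-morphism that is a torsor under a finite group $N$, and suppose that $\sigma$ lies over an automorphism $\bar\sigma$ of $\bar V$. Then
$$|N|\cdot\Lambda(\bar V/U,\bar\sigma)=\sum_{\nu\in N}\Lambda(V/U,\nu\sigma).$$
\end{lm}

\pf We compute with a semi-stable alteration $Z$ of degree $n$.

1. Choose $X$ mapping to a given compactification $X'$ of $U'$. The interior $W$ is dense in $Z$ and proper over $U'$, so it is the inverse image of $U'$. Thus $Z$ is also a model over $X'$.

2. Products of distinct components of $Z$ do not meet the diagonal.

3. Over $\bar V$, the class $[W]$ has degree $n|N|$. The inverse image of $\Gamma_{\bar\sigma}$ under the \'etale map $V\times_KV\to\bar V\times_K\bar V$ is $\coprod_\nu\Gamma_{\nu\sigma}$. \qed

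\subsection{Excision formula}

\begin{thm}\label{thmexc}
Let $(V/U,\sigma)$ be a triple, and let $V_1\subset V$ be a $\sigma$-stable smooth closed subscheme of pure codimension $c\ge1$. Let $V^+\to V$ be the blow-up along $V_1$, with exceptional divisor $V_1^+$. Suppose that the inverse image in $V^+$ of a closed subscheme $U_1\subset U$ is a positive multiple of $V_1^+$. Put $V_0=V\setminus V_1$, and let $j\colon U_0=U\setminus U_1\to U$ be the inclusion. Then
$$\Lambda(V/U,\sigma)=j_!\Lambda(V_0/U_0,\sigma)+\Lambda(V_1/U,\sigma).$$
\end{thm}

\pf We first decompose the graph, by a case of the blow-up formula (cf.\ \cite[6.7]{Fu}). Let $Q$ be the blow-up of $V\times_KV$ along $V_1\times_KV_1$, with exceptional divisor $E$, and let $\Gamma^+$ be the strict transform of $\Gamma_\sigma$. Let $\Gamma_1$ be the graph of $\sigma|_{V_1}$ and $N$ the normal bundle of $V_1$, pulled back by the first projection. Put
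$$H=c_1(\cO(-E)),\qquad \eta=\sum_{k=0}^{c-1}c_k(N)H^{c-1-k}.$$
We claim that
\begin{equation}\label{eqgr}
\Gamma_\sigma^![Q]=[\Gamma^+]+\eta\cap\Gamma_1^![E]
\end{equation}
in $CH_d$ of the inverse image of $\Gamma_\sigma$.

This inverse image is the union of $\Gamma^+$ and the bundle of lines $E_1={\mathbf P}(N\oplus N)$ over $\Gamma_1$, and $\Gamma_1^![E]=[E_1]$. So $\Gamma_\sigma^![Q]=[\Gamma^+]+\xi$ for some $\xi\in CH_d(E_1)$. Intersect this equality with $E$. The left side gives $c_c(N)\cap[E_1]$, by the excess intersection formula. The scheme $\Gamma^+\cap E$ is the diagonal ${\mathbf P}(N)\subset E_1$, the zero scheme of a regular section of $N(1)$. Therefore
$$H\cap\xi=\bigl(c_c(N(1))-c_c(N)\bigr)\cap[E_1]=H\eta\cap[E_1].$$
Since $c\le 2c-1$, the projective bundle theorem shows that $H$ is injective on classes of codimension $c-1$ in $E_1$. This proves (\ref{eqgr}).

Fix $X$, and let $X^+$ be its blow-up along the schematic closure of $U_1$. This is a compactification of $U_0$, and $V^+$ maps to it. Using compactifications of the components of $V^+$ over $X^+$, we obtain a semi-stable alteration $Z^+$ of $V_0$ over $X^+$, of some degree $n$, whose part $W$ over $U$ maps properly to $V^+$. Let $W_0$ be the interior of $Z^+$.

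Let $Z$ be the same scheme as $Z^+$, keeping only the members that lie over $X\setminus U$. It is a semi-stable alteration of $V$ of degree $n$, with interior $W$. Let $Z_i$ be the discarded members and put $W_i=Z_i\cap W$. With the members induced from $Z$, each $Z_i$ is a semi-stable model of $V_1$ of dimension $d-1$. Write $\sum e_iW_i$ for the pull-back of $V_1^+$ to $W$.

Let $P^+=P_{Z^+}$, let $P_U^+$ be its part over $W$, and put $E_i'=p_1^{-1}(W_i)\subset P_U^+$. Formula (\ref{eqcov}) for $Z^+\to Z$ gives
\begin{equation}\label{eqe1}
n\,\Lambda(V/U,\sigma)_X=\bar h_*\lambda_{Z^+}\bigl(\Gamma_\sigma^![P_U^+]\bigr).
\end{equation}
The log product $(V^+\times_KV^+)^\sim$, with member $V_1^+$, is the open part of $Q$ where each of the two pull-backs of the ideal of $V_1$ generates $\cO(-E)$. So we have a morphism $g\colon P_U^+\to Q$ of smooth varieties of dimension $2d$, with $g^*E=\sum e_iE_i'$. Applying $g^!$ to (\ref{eqgr}) yields
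\begin{equation}\label{eqe2}
\Gamma_\sigma^![P_U^+]=g^![\Gamma^+]+\sum_ie_i\,\Gamma_1^!\,p_1^*\gamma_i,
\qquad\gamma_i=\eta\cap[W_i].
\end{equation}
Here $p_1\colon E'_i\to W_i$ is the projection. In $\gamma_i$, the class $H$ means $c_1(\cO(-V_1^+))$, which has the same pull-back to $P_U^+$ as $c_1(\cO(-E))$.

Consider the first term. The set $\Gamma^+\cap(V^+\times_KV^+)^\sim$ maps into the log diagonal of $(X^+\times_SX^+)^\sim$, since its dense open part over $V_0$ does. The restriction of $g^![\Gamma^+]$ to $W_0\times_\tau W_0$ is $\langle[W_0]\rangle$. By Proposition \ref{prbd} for $X^+$, this term contributes $n\,(j_!\Lambda(V_0/U_0,\sigma))_X$ to (\ref{eqe1}).

For the other terms, use the natural map $b_i\colon p_1^{-1}(Z_i)\to P_{Z_i}$ of smooth $Z_i$-schemes. It preserves the diagonals, and $\Gamma_1^!p_1^*\gamma_i=b_i^!\langle\gamma_i\rangle$. By Lemma \ref{lmfor}, these terms contribute $\sum e_i\bar h_*\lambda_{Z_i}\langle\gamma_i\rangle$.

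By the projection formula, $\sum e_i[W_i]$ pushes forward to $\frac n{[L:K]}[V_{1,L}^+]$. Also $\eta\cap[V_1^+]$ pushes forward to $[V_1]$. Hence $\sum e_i\gamma_i$ has degree $n$ on the model $\coprod Z_i$ of $V_1$. By Proposition \ref{prdef}, the contribution is $n\,\Lambda(V_1/U,\sigma)_X$. \qed

A {\em stratification} of a variety $U$ is a finite partition into smooth connected locally closed subvarieties $j_i\colon U_i\to U$, numbered so that each $U_1\cup\dots\cup U_i$ is closed. Every finite constructible partition is refined by a stratification. For a finite group $G$, let $G_{(p)}$ be the set of elements whose order is a power of $p$.

\begin{cor}\label{corexc}
Let $V\to U$ be a $G$-torsor over a smooth connected variety, and let $\sigma\in G$.

{\rm 1.} For every stratification, $\Lambda(V/U,\sigma)=\sum_ij_{i!}\Lambda(V\times_UU_i/U_i,\sigma)$.

{\rm 2.} If $\sigma\notin G_{(p)}$, then $\Lambda(V/U,\sigma)=0$.
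\end{cor}

\pf 1. Remove the strata in order, using Theorem \ref{thmexc} and Lemma \ref{lmel}.1.

2. Let $\zeta$ be a root of unity whose order is a prime different from $p$ and dividing the order of $\sigma$. The $\zeta$-eigenfunctions of $\sigma$ on $V_{K(\zeta)}$ form a line bundle on $V_{K(\zeta)}/\langle\sigma\rangle$. By 1 and noetherian induction, we may shrink $U$ and assume that there is a unit $y$ on $V_{K(\zeta)}$ with $\sigma^*y=\zeta y$.

Take a semi-stable alteration over a field $L\ni\zeta$. The divisor of $y$ on $Z$ is a combination of members. So $p_2^*y/p_1^*y$ extends to a unit on $P$, equal to $1$ on $\delta(Z_t)$. Since $\tau$ fixes $\zeta$, this unit equals $\zeta$ on $(h\times h)^{-1}(\Gamma_\sigma)$. As $\zeta\not\equiv1\bmod\varpi$, the closure of that locus misses $\delta(Z_t)$. \qed

\section{A Lefschetz formula for a relative curve}

We show that the Lefschetz class of a family of curves is a multiple of that of its base. Automorphisms act on cohomology by transport of structure. For an automorphism of order prime to $\ell$, the Brauer trace $\TB$ is the sum of the Teichm\"uller lifts of the eigenvalues. We extend the coefficients of cycle classes when necessary.

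\subsection{Blow-up of a stable curve}

\begin{thm}\label{thmcv}
Let $(V/U,\sigma)$ be a triple with $V$ connected, and let $g\colon C\to V$ be proper and smooth of relative dimension $1$. Let $\sigma'$ be an automorphism of $C$ of finite order prime to $\ell$, with $g\sigma'=\sigma g$. Assume the following.
\begin{itemize}
\item[{\rm(a)}] The sheaves $R^ig_*\ZZ/\ell^2$ are constant.
\item[{\rm(b)}] There is a $\sigma'$-stable finite union of disjoint sections of $g$, at least three of which lie in each connected component of $C$.
\end{itemize}
Put $H^i=\Gamma(V,R^ig_*\Fl)$ and $\chi=\sum_i(-1)^i\TB(\sigma':H^i)$. Then
$$\Lambda(C/U,\sigma')=\chi\cdot\Lambda(V/U,\sigma).$$
\end{thm}

The proof occupies the rest of Section 3. By (a) for $i=0$, the components of $C$ have geometrically connected fibers, and (b) makes them pointed stable curves.

The stacks of pointed stable curves are proper Deligne--Mumford stacks over $\ZZ$ \cite{DM,Kn}. We use two consequences. First, the scheme of isomorphisms between two pointed stable curves is finite over the base. Second, a pointed stable curve over a dense open subscheme extends after an alteration of the base \cite[2.24, 4.17]{dJ}. Combining the second with Lemma \ref{lmdJ}, we choose a semi-stable alteration $Z$ of $V$, of some degree $n$, such that $C\times_VW$ extends to a disjoint union $\cC\to Z$ of pointed stable curves.

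Near a node, $\cC$ is given \'etale locally by an equation $xx'=a$ with $a$ a function on $Z$. Since $a$ is invertible on $W$, it is a unit times a monomial in the equations of the members. The singular locus of $\cC\to Z$, defined by the first Fitting ideal of $\Omega^1_{\cC/Z}$, is cut out by the regular sequence $x,x'$. Let $Z'\to\cC$ be its blow-up, with exceptional divisor $E$. It has the chart
\begin{equation}\label{eqch}
x^2r=a,\qquad r=x'/x,\qquad E=\{x=0\},
\end{equation}
and the symmetric one. Thus $\psi\colon Z'\to Z$ is flat, and the blow-up commutes with any base change on which $a$ remains a non-zero-divisor.

We take as members of $Z'$ the divisor $E$ and the pull-backs of the members of $Z$. The interior is $W'=C\times_VW$. Write $P=P_Z$ and $P'=P_{Z'}$.

\begin{lm}\label{lmgood}
The pair $Z'$ is good, and $P'\to Z'\times_ZP$ is smooth of relative dimension $1$ along the diagonal.
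\end{lm}

\pf Form the log product over $P$ of $p_1^*Z'$ and $p_2^*Z'$ with respect to $E$. The scheme $P'$ is the schematic closure in it of the part over $W\times_\tau W$. Away from $E$, the log product is a product of two smooth curves over $P$, and the assertion is clear.

Over a node, use the same \'etale chart (\ref{eqch}) in both factors, with indices $1,2$. On the corresponding \'etale neighborhood in $P$ we have $a_2=wa_1$, where $w$ is a unit equal to $1$ on the diagonal. The log product adjoins a unit $v$ with $x_2=vx_1$. Over the interior, $x_1$ is invertible, so
\begin{equation}\label{eqP'}
v^2r_2=wr_1.
\end{equation}
This equation cuts out the spectrum of $\cO_P[x_1,r_1,v^{\pm1}]/(x_1^2r_1-a_1)$. That scheme is flat over $P$, so it is the schematic closure. It is smooth over $Z'\times_ZP$ with coordinate $v$. Over $\delta(Z_t)$ it contains the log diagonal, as the locus $v=1$. \qed

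So $Z'$ is a model of $C$, and $[W']$ has degree $n$. Its diagonal is a Cartier divisor $\Delta$ of $P'\times_P\delta(Z_t)$. Since $P'\to P$ is flat along $\Delta$, we have
\begin{equation}\label{eqdd}
\delta'^!=\Delta\cdot\delta^!.
\end{equation}

\subsection{Reduction to a fiber}

The graph $\Gamma_{\sigma'}$ is the composite of a section of a smooth morphism with the flat base change of $\Gamma_\sigma$ to $C\times_KC$. Hence its inverse image in $W'\times_\tau W'$ is $(h\times h)^{-1}(\Gamma_\sigma)\times_VC$, and $\langle[W']\rangle$ is the flat pull-back of $\langle[W]\rangle$. It therefore suffices to prove
\begin{equation}\label{eqY}
\psi_*\lambda_{Z'}[Y\times_VC]=\chi\cdot\lambda_Z[Y]
\end{equation}
for each $d$-dimensional subvariety $Y$ of $(h\times h)^{-1}(\Gamma_\sigma)$.

Let $\bar Y$ be the normalization of the closure of $Y$ in $P$. Over $Y$, the map $\sigma'$ gives an isomorphism $p_1^*\cC\to p_2^*\cC$ that permutes the marked sections. It extends over $\bar Y$, because $\bar Y$ is normal and the scheme of isomorphisms is finite. The extension lifts to the blow-ups and preserves $E$. Its graph thus maps to the log product. By flatness over $\bar Y$, it maps to $P'$. We obtain a finite $P$-morphism
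$$\kappa\colon Z'\times_Z\bar Y\to P'.$$
By (\ref{eqdd}),
$$\lambda_{Z'}[Y\times_VC]=\delta'^!\kappa_*\psi^*[\bar Y_F]
=\Delta\cdot\kappa_*\psi^*\delta^![\bar Y_F].$$

The class $\delta^![\bar Y_F]$ is a combination of closed points $y\in\bar Y$ lying over $\delta(Z_t)$, and its image in $Z_t$ is $\lambda_Z[Y]$. On the left side of (\ref{eqY}), each such $y$ is multiplied by the degree $\mu(y)$ of $\kappa^*\cO(\Delta)$ on the fiber $Z'\times_Zy$. So it remains to prove that $\mu(y)=\chi$.

\subsection{Computation on a nodal curve}

Replace $y$ by a geometric point above it, and let $z$ be its image in $Z$. Both $p_1^*\cC$ and $p_2^*\cC$ have fiber $C_0=\cC_z$ at $y$. Thus $\sigma'$ specializes to an automorphism $\theta$ of $C_0$, of finite order by stability. Let $\widetilde C_0$ be the normalization. Among the nodes fixed by $\theta$, let $e_+$ be the number whose branches are preserved and $e_-$ the number whose branches are exchanged. We show that $\mu(y)$ and $\chi$ both equal
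\begin{equation}\label{eqnum}
\sum_i(-1)^i\Tr(\theta:H^i(\widetilde C_0,\QQ_\ell))-2e_++2e_-.
\end{equation}

\begin{lm}
The degree $\mu(y)$ equals {\rm(\ref{eqnum})}.
\end{lm}

\pf By (\ref{eqch}), the cycle of $Z'_z$ is $\widetilde C_0$ plus twice a projective line over each node. A component that is not stable under $\theta$ is mapped by $\kappa$ outside $\Delta$.

Let $D$ be a $\theta$-stable component of $\widetilde C_0$. The log product of $D$ with respect to $D\cap E$ is open in the blow-up of $D\times D$ at the finite set $(D\cap E)^2$. Near the diagonal it lies in the fiber of $P'$, where in the chart it is given by $r_1=r_2=0$. On this surface, $\kappa(D)$ and $\Delta$ are the strict transforms of the graph of $\theta$ and of the diagonal. Their intersection number is the intersection number on $D\times D$ minus the number of fixed points in $D\cap E$. By the Lefschetz formula for smooth proper curves, $\widetilde C_0$ contributes the first two terms of (\ref{eqnum}).

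Now take the line over a fixed node. Write $\kappa^*x_2=A_1x_1+A_2x_1'$, so that $\kappa^*v=A_1+A_2r_1$. On the line, $A_1$ and $A_2$ are constants, read off from the action of $\theta^*$ on the cotangent plane of the node. The same holds for $v'=x_2'/x_1'$ in the other chart. By (\ref{eqP'}), we have $vv'=1$ where both are defined.

If $\theta^*$ sends $(x,x')$ to $(\alpha x,\alpha'x')$, then $v=\alpha$ and $v'=\alpha'=\alpha^{-1}$ on the line. For $\alpha\ne1$, its image misses $\Delta$. For $\alpha=1$, its image lies in $\Delta$, and the conormal sheaf of $\Delta$ is trivialized along it by $v-1\equiv-(v'-1)$. The degree is $0$ in both cases.

If $\theta^*$ sends $(x,x')$ to $(\alpha x',\alpha'x)$, then $\theta$ exchanges the points $r=0,\infty$, and $v=\alpha r_1$ elsewhere. The equation $v=1$ has one simple solution. Since the line has multiplicity two, it contributes $2$. \qed

The next argument is the classical description of the cohomology of a degenerating curve, as in \cite[Expos\'e IX]{SGA7}.

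\begin{lm}
The number $\chi$ equals {\rm(\ref{eqnum})}.
\end{lm}

\pf Let $Z_{(z)}$ be the strict localization. Its open part over $W$ is connected. So proper base change and (a) give specialization maps
$$H^i(C_0,R)\to\Gamma(V,R^ig_*R),\qquad R=\Fl\text{ or }\ZZ/\ell^2,$$
compatible with cup products. They are bijective for $i=0$. They are injective for $i=1$, since specialization of fundamental groups is surjective for proper flat families with geometrically reduced connected fibers \cite[X, 2.4]{SGA1}.

These maps carry $\theta$ to $\sigma'$. Indeed, the isomorphism $p_1^*\cC\simeq p_2^*\cC$ induces an isomorphism of cohomology sheaves on $\bar Y$. Its stalk is $\theta$ at $y$ and $\sigma'$ at the generic point, and both $p_1$ and $p_2$ map $\bar Y_{(y)}$ to $Z_{(z)}$.

Similarly, $\sigma$ acts trivially on $\mu_\ell(V)$, which has order $\ell$ by (a) for $i=2$. In fact, the two pull-backs to $\bar Y$ of such a root of unity agree at $y$, hence everywhere. We may therefore ignore Tate twists in Poincar\'e duality.

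Let $\cG$ be the dual graph of $C_0$. With coefficients in $\Fl$ or $\ZZ_\ell$, there is an exact sequence of free modules
$$0\to H^1(\cG)\to H^1(C_0)\to H^1(\widetilde C_0)\to0.$$
Since $H^2(C_0)=H^2(\widetilde C_0)$, the subspace $H^1(\cG,\Fl)$ of $H^1$ is orthogonal to $H^1(C_0,\Fl)$. The genus formula says that their dimensions add up to $\dim H^1$. Thus $H^1/H^1(C_0,\Fl)$ is equivariantly dual to $H^1(\cG,\Fl)$. Likewise $H^2$ is dual to $H^0=H^0(\cG,\Fl)$.

Let $k$ be the order of $\sigma'$. For $i\le1$, the automorphism $\theta^k$ of $H^i(C_0,\ZZ_\ell)$ has finite order and is trivial modulo $\ell^2$. By Minkowski's lemma it is trivial. As $k$ is prime to $\ell$, the Brauer traces on all the pieces above are the corresponding $\ell$-adic traces. Those on $H^i(\cG)$ are integers, so they are unchanged by duality. Hence
$$\chi=2\Tr(\theta:H^0(\cG))-2\Tr(\theta:H^1(\cG))-\Tr(\theta:H^1(\widetilde C_0)).$$
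Let $\nu$ be the number of $\theta$-stable components of $\widetilde C_0$. The cochain complex of $\cG$ gives
$$\Tr(\theta:H^0(\cG))-\Tr(\theta:H^1(\cG))=\nu-e_++e_-.$$
The traces on $H^0(\widetilde C_0)$ and $H^2(\widetilde C_0)$ both equal $\nu$, and we obtain (\ref{eqnum}). \qed

This proves (\ref{eqY}), and with it Theorem \ref{thmcv}.

\section{The trace class and direct images}

We now define $c^\tau$ and deduce Theorem 2 from excision and Theorem \ref{thmcv}.

\subsection{Trace class of a constructible sheaf}

Let $\cF$ be a locally constant sheaf on a smooth connected variety $U$. Write $\cF=(\pi_*\Fb\otimes M)^G$ for a torsor $\pi\colon V\to U$ under a finite group $G$ and a representation $M$ of $G$. Put
\begin{equation}\label{eqc}
c^\tau_U(\cF)=\frac1{|G|}\sum_{\sigma\in G_{(p)}}\TB(\sigma:M)\cdot\Lambda(V/U,\sigma).
\end{equation}

\begin{pr}\label{prc}
The class {\rm(\ref{eqc})} depends only on $\cF$. It extends uniquely to all sheaves on all varieties so as to be additive in exact sequences and to commute with $j_!$ for every immersion $j$.
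\end{pr}

\pf By Lemma \ref{lmel}.2, the class function $\sigma\mapsto\Lambda(V/U,\sigma)$ is induced from the corresponding function for a component of $V$ and its stabilizer. By Frobenius reciprocity, we may thus take $V$ connected. By Lemma \ref{lmel}.3 and Corollary \ref{corexc}.2, the sum is unchanged on passing to a larger Galois covering. This proves the first assertion, and additivity for locally constant sheaves is then clear.

In general, choose a stratification on whose strata $\cF$ is locally constant, and put $c_U^\tau(\cF)=\sum_ij_{i!}c^\tau_{U_i}(\cF|_{U_i})$. Corollary \ref{corexc}.1 shows that this is unchanged under refinement. The remaining assertions follow. \qed

We extend $c^\tau$ to bounded complexes by alternating sums.

For $U=\Spec K$, use the model $V(\bar K)\times T$ with $L$ large. It shows that $\deg\Lambda(V/U,\sigma)$ is the number of $x\in V(\bar K)$ with $\sigma x=\tau^{-1}x$. Therefore
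\begin{equation}\label{eqpt}
\deg c^\tau_{\Spec K}(\cF)=\TB(\tau:\cF_{\bar K}).
\end{equation}

\subsection{Compatibility with direct images}

\begin{thm}\label{thmc}
For a morphism $f\colon U'\to U$ of varieties and a sheaf $\cF$ on $U'$, we have $c_U^\tau(Rf_!\cF)=f_!c_{U'}^\tau(\cF)$.
\end{thm}

\pf The assertion is stable under composition and holds for immersions. It may be checked on the strata of stratifications of $U$ and $U'$.

Suppose first that $f$ is quasi-finite. After stratifying, $f$ is a finite \'etale map $V/H\to V/G$ of smooth connected varieties, and $\cF$ comes from a representation $M$ of $H$. Then $f_*\cF$ comes from ${\rm Ind}_H^GM$. The assertion follows from Frobenius reciprocity and Lemma \ref{lmel}.1.

In general, we may assume that $U$ and $U'$ are affine. Then $f$ is a closed immersion followed by projections with fiber ${\mathbf A}^1$. So it suffices to treat morphisms with fibers of dimension at most $1$. We treat all of these together by noetherian induction on $U$. This allows us to shrink $U$ at will. By the first case, we may also remove from $U'$ any closed subset quasi-finite over $U$.

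We may now assume that $U$ and $U'$ are smooth and connected, that the generic fiber is a curve, and that $\cF$ is locally constant. By Artin's theorem for modular representations \cite[17.2]{Se2}, the class of $\cF$ is a rational combination of direct images of rank one sheaves under finite \'etale maps. By the first case, we may assume that $\cF$ has rank one. It is then given by a representation $M$ and a connected $G$-torsor $U''\to U'$ with $|G|$ prime to $\ell$.

Spread out the smooth compactifications of the generic fibers. After shrinking, we have proper smooth curves $\bar U'\supset U'$ and $C\supset U''$ over $U$, with $\bar U'=C/G$, whose boundaries are finite \'etale over $U$. We may assume that $N=C\setminus U''$ has at least three points on each component of each geometric fiber. Choose a connected Galois covering $V\to U$, with group $H$, that splits $N$ and trivializes the higher direct images of $\ZZ/\ell^2$ under $C\to U$.

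Let $g\colon U''\to U$ be the structure map, and let $\chi$ be the Brauer character of $G\times H$ on $\sum_i(-1)^i\Gamma(V,R^ig_!\Fl)$. Since $G$-invariants are exact, we have $R^if_!\cF=(R^ig_!\Fb\otimes M)^G$. Hence
\begin{equation}\label{eqav}
c_U^\tau(Rf_!\cF)=\frac1{|G||H|}\sum_{\sigma\in G,\ \rho\in H_{(p)}}\TB(\sigma:M)\,\chi(\sigma,\rho)\,\Lambda(V/U,\rho).
\end{equation}

The scheme $V'=U''\times_UV$ is a $G\times H$-torsor over $U'$. This group permutes transitively the components of $N_V$ over any given component of $\bar U'\setminus U'$. So the inverse image in $C_V$ of each such component is a multiple of a smooth divisor, and Theorem \ref{thmexc} applies to them in turn. Together with Lemma \ref{lmel}.1, it gives, for each $s=(\sigma,\rho)$ occurring in (\ref{eqav}),
$$f_!\Lambda(V'/U',s)=\Lambda(C_V/U,s)-\Lambda(N_V/U,s).$$

The element $s$ has order prime to $\ell$, so Theorem \ref{thmcv} computes the first term on the right. By Lemma \ref{lmel}.2, the second term is $\Lambda(V/U,\rho)$ times the number of $s$-stable components of $N_V$. The exact sequence for $U''\subset C\supset N$ now gives
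$$f_!\Lambda(V'/U',s)=\chi(s)\,\Lambda(V/U,\rho).$$
Substitute this in (\ref{eqav}). The terms with $\sigma\notin G_{(p)}$ vanish by Corollary \ref{corexc}.2. What remains is $f_!$ of the sum (\ref{eqc}) for the torsor $V'\to U'$. \qed

\section{The Swan class and the conductor formula}

It remains to express the class of Kato and Saito in terms of the classes $c^\tau$.

\subsection{The Swan class as an integral}

We recall the definition from \cite[0.4, 0.5]{KS}. Let $\pi\colon V\to U$ be a $G$-torsor over a smooth connected variety of dimension $d$. For a compactification $X$ of $U$, take a semi-stable alteration $Z$ of $V$ of degree $n$. On $\widetilde P=(Z\times_SZ)^\sim$, the localized product of a coherent sheaf ${\cal M}$ with a closed subscheme $Y$ is
$$(({\cal M},Y))=[{\cal T}or_{2i}({\cal M},\cO_Y)]-[{\cal T}or_{2i-1}({\cal M},\cO_Y)],\qquad i\gg0.$$
For $\sigma\in G$, extend the class $(h\times h)^*[\Gamma_\sigma]\in{\rm Gr}^F_{d+1}G(W\times_UW)$ to a class $\widetilde\Gamma_\sigma$ in $F_{d+1}G$ of the closure of $W\times_UW$ in $\widetilde P$. The element $\pi_*((\Gamma_\sigma,\Delta_V))^{\log}$ has $X$-component
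\begin{equation}\label{eqKS}
\frac1n\,\bar h_*((\widetilde\Gamma_\sigma,Z)),
\end{equation}
where $Z$ is embedded by the log diagonal.

The definition in \cite{KS} allows other regular alterations as well, and the class may be computed on any one of them. We use only semi-stable ones. For these, the independence of $Z$ will follow again from Proposition \ref{print}.

The total Swan class is characterized by additivity, compatibility with $j_!$ for immersions, and the formula
\begin{equation}\label{eqSw}
\Sw_U\cF=-\frac1{|G|}\sum_{\sigma\in G_{(p)}}\TB(\sigma:M)\cdot\pi_*((\Gamma_\sigma,\Delta_V))^{\log}
\end{equation}
in the situation of (\ref{eqc}).

Let $e$ be the ramification index of $L/K$. Define a function on $I_L^w$ by
$$\omega_L(\tau)=-{\rm ord}_L\Bigl(\frac{\tau\varpi}\varpi-1\Bigr)\quad(\tau\ne1),
\qquad\omega_L(1)=e-\sum_{\tau\ne1}\omega_L(\tau).$$
The functions $\omega_L/e$ are compatible with summation over the fibers of $I^w_{L'}\to I^w_L$. For $\tau\ne1$ this is \cite[IV, \S1, Proposition 3]{Se1}, and for $\tau=1$ it follows because the total mass is $1$. They thus define a distribution $\omega$ on $I^w$. Each component of $\Lambda_\tau$ or $c^\tau$ depends only on $\tau|_L$ for some $L$. So these classes can be integrated against $\omega$ componentwise, by finite sums.

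\begin{pr}\label{print}
The class $\pi_*((\Gamma_\sigma,\Delta_V))^{\log}$ is the image of
$$-\int_{I^w}\Lambda_\tau(V/U,\sigma)\,d\omega(\tau).$$
\end{pr}

\pf We use two formal facts from \cite{KS1}.
\begin{itemize}
\item[(A)] Pull-back along a regular immersion of codimension $c$ maps $F_kG$ to $F_{k-c}G$, and agrees with the Gysin map on graded pieces \cite[Proposition 2.2.2]{KS1}.
\item[(B)] On a scheme that is locally a hypersurface over a regular base, if $i\colon Y'\to Y$ has finite Tor-dimension, then $(({\cal M},Y'))=i^*(({\cal M},Y))$ \cite[Proposition 3.3.2.1]{KS1}.
\end{itemize}
In (B), classes are taken modulo twisting by the conormal line bundle of the hypersurface on its non-smooth locus. That bundle is trivial here, because of the following global equation.

Let $I_L$ be the inertia group. The connected component of $\widetilde T$ containing $T_1$ is
$$\Spec\cO_L[u^{\pm1}]/\bigl((u-1)\Phi(u)\bigr),\qquad
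\Phi(u)=\varpi^e\prod_{\rho\in I_L\setminus\{1\}}\Bigl(u-\frac{\rho\varpi}\varpi\Bigr).$$
Indeed, $(u-1)\Phi(u)$ is the value at $u\varpi$ of the minimal polynomial of $\varpi$ over the maximal unramified subextension. By Lemma \ref{lmss}, $\widetilde P$ is smooth over $Z\times_T\widetilde T$, and in particular flat over $\widetilde T$. So, over this component, the structure sheaf of $P_1=\widetilde P\times_{\widetilde T}T_1$ has a periodic free resolution with differentials $u-1$ and $\Phi(u)$. Moreover $Z\to P_1$ is a regular immersion of codimension $d$.

By (A), the class $(h\times h)^*[\Gamma_\sigma]$ is represented by the cycle class $\Gamma_\sigma^![W\times_KW]$. This is a combination of $d$-dimensional subvarieties $Y\subset W\times_\tau W$, for various $\tau\in{\rm Gal}(L/K)$. We extend it by taking closures $\bar Y$. If $\tau\notin I_L^w$, then $\bar Y$ misses the log diagonal.

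Let $\tau\in I_L^w$. On $\bar Y$, which is flat over $T$, we have $u=\tau^{-1}(\varpi)/\varpi$. For $\tau\ne1$, the element $\Phi(u)$ is zero and $u-1$ has valuation $-\omega_L(\tau)$. For $\tau=1$, the element $u-1$ is zero and $\Phi(u)$ has valuation $\omega_L(1)$. In both cases the periodic resolution gives
$$((\cO_{\bar Y},P_1))=-\omega_L(\tau)\,[\cO_{\bar Y_t}].$$
By (B) and (A), the class $((\cO_{\bar Y},Z))$ is then the image of
$$-\omega_L(\tau)\,\delta^![\bar Y_t]=-\frac{\omega_L(\tau)}e\,\lambda_Z[Y].$$
Summing over $Y$ and $\tau$ in (\ref{eqKS}) proves the assertion. \qed

\subsection{Conductor formula}

\begin{thm}\label{thmSw}
{\rm 1.} The class {\rm(\ref{eqSw})} has a unique extension to all sheaves that is additive and commutes with $j_!$ for immersions. It is the image of $\int_{I^w}c_U^\tau(\cF)\,d\omega(\tau)$.

{\rm 2.} Let $f\colon U'\to U$ be a morphism of varieties, and let $\cF$ be a constructible $\Fb$-sheaf or $\overline\QQ_\ell$-sheaf on $U'$. Then $\Sw_URf_!\cF=f_!\Sw_{U'}\cF$.
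\end{thm}

\pf 1. The integral satisfies (\ref{eqSw}) by Proposition \ref{print}, and has the two other properties by Proposition \ref{prc}. Uniqueness follows by stratification.

2. For $\Fb$-sheaves, integrate the equality of Theorem \ref{thmc}. For $\overline\QQ_\ell$-sheaves, the class is by definition that of the reduction modulo $\ell$, and reduction commutes with $Rf_!$ on Grothendieck groups. \qed

For $\cF$ locally constant on a smooth connected variety $U$, the Swan class of \cite{KS} is ${\rm Sw}_U\cF=\Sw_U\cF-{\rm rank}\,\cF\cdot\Sw_U\Fb$.

\begin{cor}
For such $U$ and $\cF$, the alternating sums of Swan conductors satisfy
$${\rm Sw}_KH_c^*(U_{\bar K},\cF)={\rm rank}\,\cF\cdot{\rm Sw}_KH^*_c(U_{\bar K},\Fb)+\deg{\rm Sw}_U\cF.$$
\end{cor}

\pf By (\ref{eqpt}) and the definition of $\omega$, the degree of $\Sw$ on $\Spec K$ is the Swan conductor plus the dimension. Apply Theorem \ref{thmSw} to $U\to\Spec K$ and to $[\cF]-{\rm rank}\,\cF\cdot[\Fb]$. The Euler characteristic of this difference is zero, since $K$ has characteristic $0$. \qed

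\noindent{\it Remark.} We have formed log products over $S$ with its trivial log structure, as in \cite[0.4]{KS}. This accounts for the factor $\varpi^e$ in $\Phi$ and for the dimension term in the last proof. The variant over the log scheme $S$, considered in \cite[Section 4]{KS}, omits that factor and so subtracts $c_U^1(\cF)$ from $\Sw_U\cF$. It is for this variant that the degree is the Swan conductor alone, as in \cite[(0.7)]{KS}. Theorem \ref{thmc} proves the conductor formula for both normalizations.

\end{document}
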